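# Nonnegative rank has no direct product theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

For all integers $3\le r\le R$ we construct a positive matrix $A$ of rank $r$ and nonnegative rank $R$ such that $A\otimes A$ has nonnegative rank at most $4R+r^2$, and $A^{\otimes n}$ has nonnegative rank at most $(R+2)r^n$ for every $n$. The first bound is optimal up to a factor of 5 and disproves a conjecture of Vandaele, Gillis, Glineur and Tuyttens. The second shows that the asymptotic nonnegative rank can equal 3 while the nonnegative rank is arbitrarily large. The same construction works for positive semidefinite rank. We also determine exactly which pairs of values the nonnegative rank and the asymptotic nonnegative rank can take.

## 1. Introduction

The *nonnegative rank* $\operatorname{rk}_+(A)$ of an entrywise nonnegative matrix $A$ is the least number of nonnegative rank-one matrices that sum to $A$. The *psd rank* $\operatorname{rk}_{\rm psd}(A)$ is the least $N$ such that $A_{ij}=\operatorname{tr}(a_ib_j)$ for positive semidefinite $N\times N$ matrices $a_i,b_j$. Our results hold for both its real and complex versions. The *asymptotic nonnegative rank* is

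$$\widetilde{\operatorname{rk}}_+(A)=\lim_{n\to\infty}\operatorname{rk}_+(A^{\otimes n})^{1/n}=\inf_{n\ge 1}\operatorname{rk}_+(A^{\otimes n})^{1/n}.$$

If $A$ is a joint distribution, then $\operatorname{rk}_+(A)$ is the least number of values of a shared seed from which two parties can sample $A$ exactly without communicating. The psd rank plays the same role for a quantum seed [12]. Thus $\log\widetilde{\operatorname{rk}}_+(A)$ is the fixed-length cost per sample of generating many independent samples [22].

The trivial bounds are

$$\max\{\operatorname{rk}_+(A),\operatorname{rk}(A)^2\}\le \operatorname{rk}_+(A\otimes A)\le \operatorname{rk}_+(A)^2,\qquad \operatorname{rk}(A)\le\widetilde{\operatorname{rk}}_+(A)\le\operatorname{rk}_+(A).\tag{1}$$

Problem 11 of the 2013 Dagstuhl report [2] asks how nonnegative rank behaves under tensor products.

### Previous results

Fawzi and Gillis disproved multiplicativity with a $4\times4$ matrix satisfying $\operatorname{rk}_+(A)=4$ and $\operatorname{rk}_+(A\otimes A)\le15$; see [2, 5]. Vandaele, Gillis, Glineur and Tuyttens [17, §6.1] lowered 15 to 12. They called the general relation an important open question and conjectured that

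$$\operatorname{rk}_+(A\otimes A)\ge \operatorname{rk}(A)\operatorname{rk}_+(A)\qquad\text{for every nonnegative }A.\tag{2}$$

In 2026, Chauhan and Choudhury [4] verified (2) for matrices with at most three rows or columns. Lee, Wei and de Wolf [15] showed that psd rank is not multiplicative either.

Chee, Le and Ta [5] gave a dual description of $\widetilde{\operatorname{rk}}_+$ through Strassen's asymptotic spectrum. Yu [21] recently found a single-letter formula for the variable-length sampling cost, which does not determine the fixed-length cost.

To our knowledge, no earlier result excluded even $\operatorname{rk}_+(A\otimes A)\ge\operatorname{rk}_+(A)^{3/2}$ or $\widetilde{\operatorname{rk}}_+(A)\ge\operatorname{rk}_+(A)^{1/2}$.

### New results

**Theorem 1.** *Let $\mu$ be $\operatorname{rk}_+$ or $\operatorname{rk}_{\rm psd}$, and let $3\le r\le R$ be integers. There is a matrix $A$ with positive integer entries such that $\operatorname{rk}(A)=r$, $\mu(A)=R$, and*

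$$\mu(A\otimes A)\le 4R+(r-2)^2+4,\qquad \mu(A^{\otimes n})\le (R+2)\,r^n\quad\text{for all }n\ge1 .$$

*It has at most $R^2$ rows and columns if $\mu=\operatorname{rk}_+$, and at most $R^4$ if $\mu=\operatorname{rk}_{\rm psd}$.*

This has three consequences.

- **Conjecture (2) is false in every rank $r\ge5$.** For example, $r=5$ and $R=14$ give $\operatorname{rk}_+(A\otimes A)\le69<70$. For $R=r^2$ we get $\operatorname{rk}_+(A\otimes A)\le5R$, whereas (2) predicts at least $R^{3/2}$.
- **The lower bounds in (1) are optimal for every pair $(r,R)$.** The first is attained within a factor of 5, and the second is attained exactly.
- **No function of $\widetilde{\operatorname{rk}}_+$ bounds $\operatorname{rk}_+$ from above, and likewise for psd rank.** For each $k\ge2$, some distribution on pairs of $2k$-bit strings needs $k$ shared bits for one exact sample, but at most $k+n\log_23+2$ bits for $n$ exact samples.

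The next theorem determines the relation between $\widetilde{\operatorname{rk}}_+$ and $\operatorname{rk}_+$ completely.

**Theorem 2.** *As $A$ ranges over all nonnegative matrices, the set of pairs $(\widetilde{\operatorname{rk}}_+(A),\operatorname{rk}_+(A))$ is exactly*

$$\{(0,0),(1,1),(2,2)\}\ \cup\ \{(t,k):t\in\mathbb R,\ k\in\mathbb Z,\ 3\le t\le k\}.$$

In particular, every real number $t\ge3$ is an asymptotic nonnegative rank. The proof uses the following continuity theorem.

**Theorem 3.** *The function $\max\{r,\widetilde{\operatorname{rk}}_+(A)\}$ is continuous on the set of strictly positive matrices of a fixed size and of rank at most $r$.*

The matrices in Theorem 1 are not explicit and have very large entries. Section 6 gives two weaker separations, one explicit and one with small entries.

### Method and credit

We adapt the exactification idea of Jeon, Lee and Lim [13], who study watermarking through a fixed generator. They first build a code whose output law is almost right. They then make it exactly right, at no cost in rate, by moving excess mass to deficits in the latent variable, before the fixed map to the output is applied. Their correction is a maximal coupling performed by a single encoder. As they point out, it is not automatically available in remote exact synthesis.

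Lemma 4 is a two-party substitute. The latent variable is a subset of $[n]$, and mass is moved along edges of the Boolean cube. Each edge involves only one expensive Kronecker factor, so the whole correction pays for that factor only once.

The other ingredients also have precedents. Hrubeš [10] studied how subtracting a small constant from a matrix can raise its nonnegative rank. Our lower bound combines Yannakakis's correspondence [20] with parameter counting as in [8, 16], modified to tolerate multiplicative slack.

### Conventions

Write $[n]=\{1,\dots,n\}$, let $J$ denote an all-ones matrix, and let $\|\cdot\|_\infty$ be the largest absolute entry. Inequalities between matrices are entrywise. Throughout, $\mu$ is $\operatorname{rk}_+$ or $\operatorname{rk}_{\rm psd}$. For nonnegative matrices of compatible sizes, the definitions give

$$\mu(A+B)\le\mu(A)+\mu(B),\qquad \mu(A\otimes B)\le\mu(A)\mu(B),\qquad \mu(XAY)\le\mu(A).$$

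The last inequality also holds for $\widetilde{\operatorname{rk}}_+$. Adding a row raises $\mu$ by at most one, and $\mu(A)$ is at most the number of distinct rows of $A$. If $\operatorname{rk}(A)\le2$, then $\operatorname{rk}_+(A)=\operatorname{rk}(A)$ [6].

## 2. The upper bound

In this section $H$, $B$ and $G=H-B$ are nonnegative matrices, and $h,b,g$ are positive integers with

$$\mu(H)\le h,\qquad\mu(B)\le b,\qquad\mu(G)\le g.$$

In the applications, $h$ and $b$ are small and $g$ is large. For $V\subseteq[n]$, let $M_V$ be the $n$-fold Kronecker product with $B$ in the positions of $V$ and $H$ elsewhere. Thus $M_\emptyset=H^{\otimes n}$.

**Lemma 4 (exact correction).** *If real numbers $y_V$ satisfy $\sum_V|y_V|\le1$, then $M=M_\emptyset+\sum_Vy_VM_V$ is nonnegative and $\mu(M)\le(g+1)(h+b)^n$.*

*Proof.* Move mass from $\emptyset$ to each negative coefficient:

$$M=\Big(1-\sum_{y_V<0}|y_V|\Big)M_\emptyset+\sum_{y_V>0}y_VM_V+\sum_{y_V<0}|y_V|\,(M_\emptyset-M_V).$$

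For $t\in[n]$ and $W\subseteq[t-1]$, put $E_{W,t}=M_W-M_{W\cup\{t\}}$. This is the Kronecker product with $G$ in position $t$, $B$ in the positions of $W$, and $H$ elsewhere. In particular it is nonnegative. Inserting the elements of $V$ in increasing order gives

$$M_\emptyset-M_V=\sum_{t\in V}E_{V\cap[t-1],\,t}.$$

So $M$ is a nonnegative combination of the matrices $M_V$ and $E_{W,t}$. After collecting coefficients, each occurs at most once. Hence

$$\mu(M)\le(h+b)^n+g\sum_{t=1}^n(h+b)^{t-1}h^{n-t}=(h+b)^n+g\,\frac{(h+b)^n-h^n}{b}.$$

This is at most $(g+1)(h+b)^n$. ∎

**Proposition 5.** *Let $A=H-\rho B$, where $0<\rho\le \dfrac1{25(h+1)\ln(2g)}$. Then*

$$\mu(A\otimes A)\le h^2+2gh+b^2,\qquad \mu(A^{\otimes n})\le(g+2)(h+b)^n\quad\text{for all }n\ge1.$$

*Proof.* Since $\rho\le1/2$, the first bound follows from the identity

$$A\otimes A=(1-2\rho)\,H\otimes H+\rho\,(G\otimes H+H\otimes G)+\rho^2\,B\otimes B .$$

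For the second, put $\delta=\rho/(1-\rho)$ and $L=2(h+1)\ln(2g)>2$. Then

$$A=(1-\rho)(H+\delta G),\qquad \delta\le\frac1{12.5L-1}\le\frac1{12L}.$$

Let $N_U$ be the Kronecker product with $G$ in the positions of $U\subseteq[n]$ and $H$ elsewhere. We have $(H+\delta G)^{\otimes n}=M_\emptyset+X+Y$, where

$$X=\sum_{1\le|U|\le n/L}\delta^{|U|}N_U,\qquad Y=\sum_{|U|>n/L}\delta^{|U|}N_U .$$

The terms of $X$ contain few copies of $G$, so we factor them one by one:

$$\mu(X)\le\sum_{j\le n/L}\binom nj g^jh^{n-j}\le(2g)^{n/L}\sum_{j=0}^n\binom nj2^{-j}h^{n-j}=\Big(e^{1/(2h+2)}\big(h+\tfrac12\big)\Big)^n\le(h+1)^n .$$

The last step uses $h+\frac12=(h+1)\big(1-\frac1{2h+2}\big)$ and $1-x\le e^{-x}$.

In $Y$, substitute $G=H-B$, so that $N_U=\sum_{V\subseteq U}(-1)^{|V|}M_V$. This writes $Y=\sum_Vy_VM_V$. For $j>n/L$ we have $\binom nj\le(en/j)^j\le(eL)^j$. Since $2eL\delta\le e/6<1/2$,

$$\sum_V|y_V|\le\sum_{j>n/L}\binom nj(2\delta)^j\le\sum_{j\ge1}(2eL\delta)^j\le1 .$$

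Lemma 4 gives $\mu(M_\emptyset+Y)\le(g+1)(h+b)^n$. Adding the bound for $X$ finishes the proof. ∎

## 3. The lower bound

We need a matrix $H\ge J$ of nonnegative rank 2 for which $H-\rho J$ is hard to factor even when $\rho$ is small.

Call points $p_i=(u_i,v_i)\in\mathbb R_{>0}^2$, $i\in[m]$, *spread* if $m\ge3$ and, for all $i<m$, we have $u_{i+1}\ge6u_i$ and $v_i\ge6v_{i+1}$. For spread points define

$$H_{ij}=\frac{u_i}{u_j}+\frac{v_i}{v_j}.\tag{3}$$

Then $\operatorname{rk}_+(H)\le2$. One of the two summands is always at least 1, so $H_{ij}>1$.

For $\rho>0$, the matrix $H-\rho J$ has rank 3 and its first three rows are independent. Indeed, its entries are the inner products of the vectors $(u_i,v_i,1)$ and $(1/u_j,1/v_j,-\rho)$. In the determinant of the first three vectors of either family, one of the six terms is at least six times each of the others in absolute value. So both determinants are nonzero.

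Let $\mathcal C$ be either $\mathbb R_+^N$ or the cone of $N\times N$ positive semidefinite matrices, and identify its real linear span with $\mathbb R^D$. A *$\mathcal C$-factorization* of a matrix writes its entries as $\langle a_i,b_j\rangle$ with $a_i,b_j\in\mathcal C$. For a nonempty affine subspace $\Lambda\subseteq\mathbb R^2\times\mathbb R^D$, put

$$K(\Lambda)=\{p\in\mathbb R^2:(p,z)\in\Lambda\text{ for some }z\in\mathcal C\}.$$

**Lemma 6** (cf. [20])**.** *Let $p_i$ be points of $\mathbb R^2$ and let $\ell_j$ be affine functions on $\mathbb R^2$. If $(\ell_j(p_i))_{i,j}$ has a $\mathcal C$-factorization, then there is $\Lambda$ such that $K(\Lambda)$ contains every $p_i$ and every $\ell_j$ is nonnegative on $K(\Lambda)$.*

*Proof.* Take $\Lambda=\{(p,z):\ell_j(p)=\langle z,b_j\rangle\text{ for all }j\}$. It contains each $(p_i,a_i)$, and $\langle z,b_j\rangle\ge0$ for $z\in\mathcal C$. ∎

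We use four standard facts about semialgebraic sets; see [3, Ch. 2] and [7, Ch. 4].

1. A set defined by a first-order formula in polynomial inequalities is semialgebraic.
2. The boundary of a semialgebraic subset of $\mathbb R^2$ has dimension at most 1.
3. If every fibre over $\mathbb R^s$ of a semialgebraic set in $\mathbb R^s\times\mathbb R^k$ has dimension at most $m$, then the projection of the set to $\mathbb R^k$ has dimension at most $s+m$.
4. A semialgebraic subset of $\mathbb R^k$ of dimension less than $k$ lies in the zero set of a nonzero polynomial.

**Proposition 7.** *Suppose $m>(D+3)^2/4$ and $0<\rho_0\le1$. There are spread points $p_1,\dots,p_m$ with integer coordinates such that $H-\rho J$ has no $\mathcal C$-factorization for any $\rho\in[\rho_0,1]$.*

*Proof.* **Step 1: boundary points satisfy a fixed polynomial equation.** Let

$$Z=\bigcup_\Lambda\,(\partial K(\Lambda))^m\subseteq\mathbb R^{2m}.$$

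An affine subspace of $\mathbb R^{D+2}$ of dimension $k$ is the graph of an affine map over some $k$ of the coordinates. It is therefore specified by one of finitely many choices of coordinates together with a vector $\omega$ of

$$(k+1)(D+2-k)\le(D+3)^2/4$$

real parameters.

Fix a choice of coordinates. By Fact 1, the set of $(\omega,q_1,\dots,q_m)$ with all $q_i\in\partial K(\Lambda_\omega)$ is semialgebraic. By Fact 2, its fibre over each $\omega$ has dimension at most $m$. Fact 3 now gives

$$\dim Z\le(D+3)^2/4+m<2m.$$

By Fact 4, some nonzero polynomial $F$ vanishes on $Z$.

**Step 2: choose points far from the zero set of $F$.** Put $d=\deg F+2$. For an integer $T\ge6$, let

$$u_i=T^{d^{\,i}},\qquad v_i=T^{d^{\,2m+1-i}}\qquad(i\in[m]).$$

These points are spread. By uniqueness of base-$d$ expansions, distinct monomials of $F$ evaluate at $(p_1,\dots,p_m)$ to distinct powers of $T$.

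Now let $s_1,\dots,s_m\in[\rho_0/3,1]$. Replacing each $p_i$ by $s_ip_i$ multiplies each monomial by a number in $[(\rho_0/3)^{\deg F},1]$. For large $T$, the term with the highest power of $T$ therefore exceeds all the others together in absolute value, uniformly in the $s_i$. Fix such a $T$. Then

$$F(s_1p_1,\dots,s_mp_m)\ne0\qquad\text{for all }s_1,\dots,s_m\in[\rho_0/3,1].\tag{4}$$

**Step 3: a factorization contradicts (4).** Let $\rho\in[\rho_0,1]$ and put $\ell_j(x,y)=x/u_j+y/v_j-\rho$. Then $(H-\rho J)_{ij}=\ell_j(p_i)$. Suppose this matrix has a $\mathcal C$-factorization, and take $\Lambda$ from Lemma 6.

The point $p_i$ lies in $K(\Lambda)$. The point $(\rho/3)p_i$ does not, because $\ell_i((\rho/3)p_i)=-\rho/3$. So the segment between them contains a boundary point $s_ip_i$ of $K(\Lambda)$, with $s_i\in[\rho/3,1]$. Hence $(s_1p_1,\dots,s_mp_m)\in Z$, contradicting (4). ∎

## 4. Proof of Theorem 1

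Let $\mathcal C$ be the cone for $\mu$ with $N=R-1$. Thus $D=R-1$ for nonnegative rank, and $D\le(R-1)^2$ for psd rank. Put

$$m=\lfloor(D+3)^2/4\rfloor+1,\qquad\theta=1/\lceil75\ln(2R)\rceil .$$

Take $p_1,\dots,p_m$ from Proposition 7 with $\rho_0=\theta^m$.

**Fixing the rank.** Add $r-3$ extra indices $i=m+1,\dots,m+r-3$, each with $p_i=p_1$, and define $H$ on the enlarged index set by (3). We still have $\mu(H)\le2$ and $H_{ij}>1$. Let $B_0$ be the all-ones matrix with the diagonal entry of each extra index changed to $1/2$. It has $r-2$ distinct rows, so $\mu(B_0)\le r-2$.

For $0\le j\le m$ and $3\le l\le m$, let $A_{j,l}$ consist of rows $1,\dots,l$ and all extra rows of $H-\theta^jB_0$. It is positive and rational. Subtracting row 1 from an extra row $i$ leaves $\theta^j/2$ times the $i$th unit vector. The top left $l\times m$ block has rank 3. Hence $\operatorname{rk}(A_{j,l})=r$.

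**Fixing $\mu$.** The matrix $A_{j,3}$ has $r$ rows, so $\mu(A_{j,3})\le R$. Proposition 7 gives $\mu(A_{j,m})\ge R$, since a smaller factorization could be padded with zeros to size $R-1$. Adding a row raises $\mu$ by at most one. So for each $j$ there is $l(j)$ with $\mu(A_{j,l(j)})=R$.

There are $m+1$ values of $j$ and only $m-2$ values of $l$. Hence $l(j)=l(j')=l$ for some $j<j'$.

**Bounding the powers.** Restrict $H$ and $B_0$ to the rows of $A_{j,l}$, and set $B=\theta^jB_0$ and $\rho=\theta^{j'-j}\le\theta$. Then

$$G=H-B=A_{j,l},\qquad A=H-\rho B=A_{j',l},\qquad \mu(G)=\mu(A)=R.$$

Proposition 5 applies with $h=2$, $b=r-2$ and $g=R$, and gives both claimed bounds. Clearing denominators makes $A$ integral.

Finally, $A$ has at most $m+r-3\le(D+3)^2/4+R-2$ rows and columns. This is at most $R^2$ when $D=R-1$, and at most $R^4$ when $D\le(R-1)^2$. ∎

## 5. The values of the asymptotic nonnegative rank

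### 5.1 Continuity

**Lemma 8.** *Let $s\ge1$ be an integer and $\gamma>0$. If a real matrix $Y$ has rank at most $s$ and $\|Y\|_\infty\le\gamma/s$, then $\operatorname{rk}_+(\gamma J+Y)\le2s$.*

*Proof.* We may assume $Y\neq0$. Among the minors of order $\operatorname{rk}(Y)$, choose one of largest absolute value. By Cramer's rule, every row of $Y$ is a combination of the rows meeting this minor, with coefficients in $[-1,1]$. So $Y$ is a sum of $s$ matrices $fw^{\mathsf T}$, some possibly zero, with $\|f\|_\infty\le1$ and $\|w\|_\infty\le\beta:=\gamma/s$. For each of them,

$$\beta J+fw^{\mathsf T}=\tfrac12(\mathbf 1+f)(\beta\mathbf 1+w)^{\mathsf T}+\tfrac12(\mathbf 1-f)(\beta\mathbf 1-w)^{\mathsf T}.$$

All four vectors on the right are nonnegative. Summing these $s$ identities proves the lemma. ∎

**Proof of Theorem 3.** Let $m$ bound the numbers of rows and columns. Fix $c,\eta\in(0,1)$, and put $a=c/2$ and $\kappa=(em/\eta)^\eta$. Choose $\delta\in(0,1)$ with $2\delta^\eta\le a/m$. We claim that if $A$ and $A'$ have entries in $[c,1]$ and $\|A-A'\|_\infty\le c\delta/2$, then

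$$\widetilde{\operatorname{rk}}_+(A')\le\max\{\operatorname{rk}(A'),\ \kappa\,\widetilde{\operatorname{rk}}_+(A)\}.\tag{5}$$

Put $H=(1-\delta/2)A$ and $G=A'-H$. Then $aJ\le H\le J$ and $0\le G\le\delta J$. Let $\alpha_n=\operatorname{rk}_+(A^{\otimes n})=\operatorname{rk}_+(H^{\otimes n})$, which is nondecreasing in $n$.

Expand $(A')^{\otimes n}=(H+G)^{\otimes n}=H^{\otimes n}+X+Y$. Here $X$ collects the terms with at least one and at most $\eta n$ factors $G$, and $Y$ collects those with more. Regroup this as

$$(A')^{\otimes n}=(H^{\otimes n}-a^nJ)+X+(a^nJ+Y).$$

The first part telescopes:

$$H^{\otimes n}-a^nJ=\sum_{t=1}^n(aJ)^{\otimes(t-1)}\otimes(H-aJ)\otimes H^{\otimes(n-t)}.$$

So it has nonnegative rank at most $nm\alpha_n$.

The number of terms of $X$ is at most

$$\sum_{j\le\eta n}\binom nj\le\eta^{-\eta n}(1+\eta)^n\le(e/\eta)^{\eta n}.$$

Each has nonnegative rank at most $m^{\eta n}\alpha_n$. So $\operatorname{rk}_+(X)\le\kappa^n\alpha_n$.

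For the last part, put $s=\max\{1,\operatorname{rk}(Y)\}\le m^n$. Then $\|Y\|_\infty\le2^n\delta^{\eta n}\le a^n/s$, so Lemma 8 gives $\operatorname{rk}_+(a^nJ+Y)\le2s$. Since $Y=(A')^{\otimes n}-H^{\otimes n}-X$, we also have $s\le\operatorname{rk}(A')^n+(1+\kappa^n)\alpha_n$.

Altogether,

$$\operatorname{rk}_+((A')^{\otimes n})\le(nm+2+3\kappa^n)\,\alpha_n+2\operatorname{rk}(A')^n .$$

Taking $n$th roots proves (5).

Put $\phi=\max\{r,\widetilde{\operatorname{rk}}_+\}$. If $A$ and $A'$ as above have rank at most $r$, then applying (5) in both directions gives $\kappa^{-1}\phi(A)\le\phi(A')\le\kappa\phi(A)$. Now $\kappa\to1$ as $\eta\to0$. After one fixed rescaling, a small neighbourhood of any positive matrix has all entries in some interval $[c,1]$. Continuity follows. ∎

### 5.2 A robust fooling-set bound

**Lemma 9.** *Let $M$ be a nonnegative $k\times k$ matrix with positive diagonal, and let $\varepsilon>0$. If $M_{ij}M_{ji}\le\varepsilon^2M_{ii}M_{jj}$ for all $i\ne j$, then $\widetilde{\operatorname{rk}}_+(M)\ge k/(1+(k-1)\varepsilon)$.*

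*Proof.* Scale the rows so that the diagonal entries are 1. Let $C$ be a rank-one matrix with $0\le C\le M^{\otimes n}$, and let $x\in[k]^n$ maximize $C_{xx}$. If $y$ is at Hamming distance $d$ from $x$, then

$$C_{yy}^2\le C_{xx}C_{yy}=C_{xy}C_{yx}\le\varepsilon^{2d}.$$

Hence $\operatorname{tr}C\le(1+(k-1)\varepsilon)^n$. Since $\operatorname{tr}M^{\otimes n}=k^n$, the bound follows. ∎

### 5.3 Proof of Theorem 2

If $\widetilde{\operatorname{rk}}_+(A)<3$, then $\operatorname{rk}(A)\le2$, and the rank, the nonnegative rank and the asymptotic nonnegative rank coincide. Together with (1), this shows that only the listed pairs occur. The three exceptional pairs come from the zero matrix and the identity matrices $I_1$ and $I_2$. It remains to realize $(t,k)$ for $3\le t\le k$.

**Case 1: $t=3$.** Use Theorem 1 with $r=3$ and $R=k$.

**Case 2: $3<t<4$.** Here $k\ge4$. Take the positive rank-3 matrix $X$ from Case 1, with $\widetilde{\operatorname{rk}}_+(X)=3$ and $\operatorname{rk}_+(X)=k$. Scale its rows $x_1,\dots,x_p$ to have sum 1.

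Let $Q$ be the set of nonnegative vectors of sum 1 in the row space of $X$. It is a convex polygon containing every $x_i$. It is not a triangle, since that would give $\operatorname{rk}_+(X)\le3$. Let $e_2,e_3,e_4$ be consecutive edges of $Q$, and let $e_1$ be another edge. Each $e_b$ is the zero set in $Q$ of some coordinate $j_b$.

Let $y_1=e_2\cap e_3$ and $y_2=e_3\cap e_4$. Let $y_3$ be the midpoint of $e_4$ and $y_4$ the midpoint of $e_1$. The $4\times4$ matrix $M_{ab}=y_a(j_b)$ has positive diagonal, and

$$M_{12}=M_{13}=M_{23}=M_{24}=M_{34}=M_{41}=0 .$$

So $M_{ab}M_{ba}=0$ whenever $a\ne b$.

For $0\le l\le p$ and $0\le s<1$, let $A(l,s)$ have the rows $x_1,\dots,x_l$ together with the four rows $(1-s)x_1+sy_a$. This matrix is strictly positive and has rank at most 3. Put $f(l,s)=\max\{3,\widetilde{\operatorname{rk}}_+(A(l,s))\}$. Then:

- $f(l,s)$ is nondecreasing in $l$, and it is continuous in $s$ by Theorem 3.
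- $f(l,0)=3$, because every row of $A(l,0)$ is a row of $X$.
- $f(0,s)>t$ for $s$ close to 1, by Lemma 9 applied to the columns $j_1,\dots,j_4$.

By the intermediate value theorem we can successively choose $s_0\ge s_1\ge\dots\ge s_p$ with $f(l,s_l)=t$. Each $A_l=A(l,s_l)$ then has $\widetilde{\operatorname{rk}}_+(A_l)=t$.

The matrix $A_0$ has four rows and $A_p$ contains $X$, so $\operatorname{rk}_+(A_0)\le k\le\operatorname{rk}_+(A_p)$. The matrix $A(l+1,s_l)$ is $A_l$ with one row added, and $x_1$ is one of its rows. Since $s_{l+1}\le s_l$, every row of $A_{l+1}$ is a convex combination of its rows. Therefore

$$\operatorname{rk}_+(A_{l+1})\le\operatorname{rk}_+(A_l)+1 .$$

The first $l$ with $\operatorname{rk}_+(A_l)\ge k$ thus has $\operatorname{rk}_+(A_l)=k$.

**Case 3: $t\ge4$.** Put $j=\lfloor t\rfloor-3$, and take $A$ realizing $(t-j,k-j)$ from the previous cases. Nonnegative rank is additive over diagonal blocks, because a nonnegative rank-one summand cannot meet two blocks. Hence $\operatorname{rk}_+(A\oplus I_j)=k$ and

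$$\operatorname{rk}_+\big((A\oplus I_j)^{\otimes n}\big)=\sum_{i=0}^n\binom ni j^{\,n-i}\operatorname{rk}_+(A^{\otimes i}).$$

For each $\varepsilon>0$ there is $C_\varepsilon$ with $(t-j)^i\le\operatorname{rk}_+(A^{\otimes i})\le C_\varepsilon(t-j+\varepsilon)^i$ for all $i$. So the sum lies between $t^n$ and $C_\varepsilon(t+\varepsilon)^n$. Thus $\widetilde{\operatorname{rk}}_+(A\oplus I_j)=t$. ∎

## 6. Two variants

The first variant is explicit. Its proof uses a hiding-set argument in the style of [14].

**Proposition 10.** *For $m\ge3$, put $L=\lceil75\ln(2m)\rceil$ and $q=6L$. The $m\times m$ matrix*

$$A_{ij}=q^{\,i-j}+q^{\,j-i}-1/L$$

*satisfies $\widetilde{\operatorname{rk}}_+(A)=3$ and $\operatorname{rk}_+(A)\ge\log_2m-3$.*

*Proof.* This is $H-J/L$ for the spread points $p_i=(q^i,q^{-i})$, so it has rank 3. Proposition 5 with $B=J$, $h=2$, $b=1$ and $g=m$ gives $\widetilde{\operatorname{rk}}_+(A)=3$.

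Let $N=\operatorname{rk}_+(A)$ and $\ell_j(x,y)=q^{-j}x+q^jy-1/L$. Take $\Lambda$ from Lemma 6 with $\mathcal C=\mathbb R^N_+$, and put $K=K(\Lambda)+\mathbb R_+^2$. This two-dimensional polyhedron is a linear image of a polyhedron defined by equations and $N+2$ inequalities. So it has at most $2^{N+2}$ nonempty faces, and it is an intersection of at most $2^{N+2}$ half-planes.

Every $\ell_i$ is nonnegative on $K$, so $p_i'=p_i/(3L)$ lies outside $K$. If $j\ge i+2$, the midpoint of $p_i'$ and $p_j'$ is coordinatewise at least $(q^{j-1},q^{-i-1})\ge p_{i+1}$, and hence lies in $K$. No half-plane containing $K$ can then exclude both $p_i'$ and $p_j'$. So each half-plane excludes at most two of the points $p'_i$, and $2^{N+2}\ge m/2$. ∎

The second variant gives an exponential gap with small integer entries. Its lower bound is a counting argument of the kind used in [11].

**Proposition 11.** *For $m\ge2$, put $h=2\lceil\log_2m\rceil$ and $L=\lceil25(h+1)\ln(2m)\rceil$. There is a nonempty proper subset $S\subset[m]$ such that*

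$$A=\big(L(i-j)^2-1\big)_{i\in S,\ j\in[m]\setminus S}$$

*satisfies $\widetilde{\operatorname{rk}}_+(A)\le h+1$ and $\operatorname{rk}_+(A)=\Omega(m^{1/3})$.*

*Proof.* Hrubeš [9] showed that $((i-j)^2)_{i,j\in[m]}$ has nonnegative rank at most $h$. For $i\in S$ and $j\notin S$ we have $(i-j)^2\ge1$. So Proposition 5 with $B=J$, $b=1$, $g=m$ and $\rho=1/L$ gives the upper bound for every $S$.

Suppose all $2^m-2$ choices of $S$ give nonnegative rank at most $N$. Apply Lemma 6 with $p_i=(i,i^2)$ and $\ell_j(x,y)=L(y-2jx+j^2)-1$. Since $\ell_j(p_j)<0$, each $S$ equals $\{i:p_i\in K(\Lambda)\}$ for some $\Lambda\subseteq\mathbb R^{N+2}$.

Write $\Lambda$ as a system $Wz=Vp+w$ of $N+2$ equations, which has $s=(N+2)(N+3)$ real parameters. Then $p_i\in K(\Lambda)$ exactly when $Vp_i+w$ lies in the cone generated by the columns of $W$. By Carathéodory's theorem and Cramer's rule, this is determined by the signs of the minors of $[\,W\mid Vp_i+w\,]$. Hence $S$ is determined by the signs of at most $k=m2^{2N+3}$ fixed polynomials in the parameters, each of degree at most $N+1$.

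Warren's theorem [18], in the form given in [1], says that $k\ge s$ real polynomials of degree at most $d$ in $s$ variables have at most $(8edk/s)^s$ sign patterns in $\{-,0,+\}^k$. Therefore $m=O(N^2(N+\log m))$, which gives $N=\Omega(m^{1/3})$. ∎

## 7. What remains open

We do not decide (2) for matrices of rank 3 or 4, and we give no general formula for $\widetilde{\operatorname{rk}}_+$. Our matrices are not Boolean, so Watson's version of the tensor-product question for 0/1 matrices [19] is not addressed.
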